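\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Boundary field induced first-order transition in the 2D Ising model:
exact interface tension and magnetization distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bittner and Janke [arXiv:0809.0577] estimated by Monte Carlo simulation the
interface tension of the first-order transition that a sign-changing boundary
field induces in the two-dimensional Ising model. We determine this quantity
exactly along the whole transition line. More generally, we prove an explicit
formula for the exponential decay rate of the magnetization distribution, valid
at every subcritical temperature, field strength and aspect ratio. It has three
branches, which describe a droplet on the wall, a bridge across the system and
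a ring along the free boundary. The interface tension is fixed by the crossing
of the first two. All six published estimates lie within two error bars of the
exact values, with no adjustable parameter. For aspect ratios above $1/4$ the
first-order line is replaced by Abraham's continuous wetting transition.
\end{abstract}

\section{Introduction}\label{intro}

A wall that prefers one of two coexisting phases can bind or release an
interface. If the preference changes along the wall, it can also push the
interface through the whole sample. In the two-dimensional (2D) Ising model such
effects can be calculated without approximation. McCoy and Wu~\cite{mccoy}
treated a uniform boundary field and Abraham~\cite{abra} found the wetting
transition. A recent account of exact interfacial free energies is
Ref.~\cite{snam}.

Clusel and Fortin~\cite{clufor} considered a cylinder with a field $+H$ on one
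half of a boundary and $-H$ on the other half. For aspect ratios
$\zeta<\zeta_s=1/4$ they found a line of first-order transitions between a
magnetized state and a state with two domains. Bittner and Janke~\cite{bija}
confirmed this line numerically. At six transition points they also measured
the interface tension $F^s$, defined by the depth of the minimum between the
peaks of the magnetization distribution. This quantity concerns exponentially
rare configurations and cannot be read off from the known partition function.
To our knowledge no analytical expression for it has been given.

Rare values of the magnetization are the subject of the rigorous Wulff
theory~\cite{dks,iosch}. For a uniform boundary field, Pfister and
Velenik~\cite{pv97} and Bodineau, Ioffe and Velenik~\cite{biv} derived
Winterbottom's droplet~\cite{winter} from the lattice model. On a torus a droplet
competes with a strip~\cite{shlosman,leung}, and in isotropic capillarity theory
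striped walls are known to produce pinned droplets and
bridges~\cite{lenz,swain}. These works supply the physical picture used below,
but they do not cover the present model.

Our aim is to obtain the magnetization distribution of this model to leading
exponential order, and from it $F^s$. We solve the associated anisotropic
variational problem among all shapes, and prove that its solution governs each
individual value of the magnetization in the coexistence interval.
Section~\ref{model} defines the model and lists the known results that we use.
Section~\ref{results} contains the new results, their proofs and the comparison
with Ref.~\cite{bija}, and Section~\ref{summary} gives a summary.

\section{Model and Known Results}\label{model}

In units with $J=k_B=1$ the Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{y=1}^{L_y}\Big(\sum_{x=1}^{L_x-1}\sigma_{xy}\sigma_{x+1\,y}
+\sum_{x=1}^{L_x}\sigma_{xy}\sigma_{x\,y+1}+h_y\sigma_{1y}\Big).
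\end{equation}
It is periodic in $y$, with $h_y=H$ for $y\le L_y/2$ and $h_y=-H$ otherwise. The
boundary carrying the field will be called the wall. We assume $0<T<T_c$ and
$H>0$, and write
\[
K=1/T,\quad h=H/T,\quad L=L_x,\quad \zeta=L_x/L_y,\quad
\ell=1/(2\zeta),\quad N=L_xL_y .
\]
The limit $L\to\infty$ is taken at fixed $\zeta$, with $\ell L=L_y/2$ an integer.
Let $P_L(m)$ be the probability that $N^{-1}\sum\sigma_{xy}=m$, and let
$m_0=(1-\sinh^{-4}2K)^{1/8}$ be the magnetization of the infinite-volume plus
state~\cite{mccoy}. The interface tension of Ref.~\cite{bija} is
\begin{equation}\label{Fdef}
F^s=\lim_{L\to\infty}\frac1{2L}\ln\frac{P_L^{\max}}{P_L^{\min}} .
\end{equation}
Here we define the two peaks as the maxima of $P_L$ on $[0,m_0/2]$ and on
$(m_0/2,1]$. Then $P_L^{\max}$ is the height of either peak, and $P_L^{\min}$ is
the minimum over the attainable values of $m$ between them.

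We need two known tensions, both in units of $T$. The first is the surface
tension of the bulk model~\cite{mccoy,rowo}. With $\tau_0=2K+\ln\tanh K$ put
\begin{equation}\label{tau}
g(q)=\operatorname{arcosh}(1+\cosh\tau_0-\cosh q),\qquad
\tau(v_1,v_2)=\max_{|q|\le\tau_0}\big[|v_1|g(q)-v_2q\big].
\end{equation}
Thus $\tau$ is the support function of the Wulff shape
$\{\cosh p+\cosh q\le1+\cosh\tau_0\}$. This shape is convex with a smooth
boundary, so $g$ is concave and $\tau$ is a strictly convex norm. Also $\tau$
increases with $|v_1|$ and $|v_2|$, and $\tau(v)\ge\tau_0\max(|v_1|,|v_2|)$.
The second is the wall tension~\cite{abra,pv96},
\begin{equation}\label{w}
w=\begin{cases}g(\ln\omega),&\omega>1,\\ \tau_0,&\omega\le1,\end{cases}
\qquad \omega=e^{2K}\,\frac{\cosh2K-\cosh2h}{\sinh2K}.
\end{equation}
It satisfies $0<w\le\tau_0$, and $\omega=1$ is the wetting line $H=H_w(T)$.

We use these results in their dual form~\cite{pv97,pv96}. Consider Ising spins
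$\mu$ on $\mathbb Z^2$ with coupling $\operatorname{artanh}e^{-2K}$. Consider
also the half-plane $x\ge0$, with the couplings along $x=0$ changed to
$\operatorname{artanh}e^{-2h}$. In the infinite-volume states obtained with free
boundary conditions one has, respectively,
\begin{equation}\label{decay}
\langle\mu_0\mu_v\rangle=e^{-\tau(v)+o(|v|)},\qquad
\langle\mu_{(0,0)}\mu_{(0,n)}\rangle=e^{-w|n|+o(|n|)} .
\end{equation}
By Griffiths' inequalities these correlations are supermultiplicative. Hence
they are bounded above by $e^{-\tau(v)}$ and $e^{-w|n|}$ at all distances.

In this notation the transition equation of Clusel and Fortin, Eq.~(2) of
Ref.~\cite{bija}, can be rewritten as
\begin{equation}\label{cf}
\tfrac12(\omega+\omega^{-1})=1+\cosh\tau_0-\cosh(4\zeta\tau_0).
\end{equation}
For $\omega\ge1$ this says $w=4\zeta\tau_0$, that is, $w\ell=2\tau_0$.

\section{Exact Results}\label{results}

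Let $C(q)=2\int_q^{\tau_0}g(p)\,dp$ be the area of a cap of the Wulff shape. For
$a\ge0$ define
\begin{align}
D(a)&=\max_{|q|\le w}\Big[q\ell+2\sqrt{a\,C(q)}\Big],\label{D}\\
B(a)&=\max_{0\le\lambda\le w}\Big[\lambda(\ell-a)+2\int_0^1g(\lambda x)\,dx\Big],
\label{B}\\
R&=(w+2\tau_0)\ell,\qquad\qquad \cE(a)=\min\{D(a),B(a),R\}.\label{R}
\end{align}
We shall see that $D$, $B$ and $R$ are the costs of a droplet, a bridge and a
ring of the minority phase with area $aL^2$. The function $D$ is continuous and
nondecreasing with $D(0)=w\ell$. The function $B$ is continuous and
nonincreasing with $B(\ell)=2\tau_0$. The minimum of $\cE$ on $[0,\ell]$ is
therefore
\begin{equation}\label{E0}
\cE_0=\min\{w\ell,2\tau_0\}.
\end{equation}

In both theorems the system of size $L$ may be taken at any parameters
$(T_L,H_L)$ converging to $(T,H)$. This allows for the tuning to equal peak
heights that is used in simulations.

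\begin{theorem}\label{th1}
Let $\zeta>0$, $0<T<T_c$ and $H>0$. If attainable values $m_L$ converge to $m$
with $|m|<m_0$, then
\begin{equation}\label{rate}
\lim_{L\to\infty}-\frac1L\ln P_L(m_L)=I(m)\equiv
\cE\big(\ell(1-|m|/m_0)\big)-\cE_0 .
\end{equation}
For $|m|=m_0$ the lower limit is at least $I(m)$, and for $|m|>m_0$ the limit is
infinite. The partition function, divided by that for the uniform boundary field
$H$, equals $e^{-L\cE_0+o(L)}$.
\end{theorem}

\begin{theorem}\label{th2}
If moreover $w=4\zeta\tau_0$, then the limit \eqref{Fdef} exists, is positive,
and equals
\begin{equation}\label{Fs}
F^s=\tfrac12D(a_*)-\tau_0,
\end{equation}
where $a_*$ is the unique solution of $D(a)=B(a)$ in $(0,\ell)$. The position of
the minimum between the peaks tends to $m_*=m_0(1-a_*/\ell)$.
\end{theorem}

We first solve the macroscopic problem, then derive it from the lattice model,
and finally discuss the three ranges of $\zeta$.

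\subsection{The optimal interface}

After division by $L$ the cylinder becomes
$[0,1]\times\mathbb R/2\ell\mathbb Z$, with the wall at $x=0$. Let the minus
phase occupy a set $A$. Its cost $E(A)$ is the $\tau$-length of the boundary of
$A$ in $0<x<1$, plus $w$ times the length of wall on which the adjacent phase
opposes the field. Contact with the free boundary $x=1$ costs nothing.

\begin{lemma}\label{var}
Let $0\le a\le\ell$. Every polygonal set of area $a$ or $2\ell-a$ has
$E(A)\ge\cE(a)$. For $a>0$ the value $\cE(a)$ is attained by a droplet, a bridge
or a ring, each of which can be approximated by polygons in area and cost.
\end{lemma}

\begin{proof}
Taking the complement and shifting by $\ell$ preserves $E$, so we may assume
$|A|=a$. Let $f(x)$ be the total length of the section of $A$ at $x$, and let
$U=\{x:0<f(x)<2\ell\}$. Over $U$ there are at least two interface branches. The
triangle inequality for $\tau$ gives
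\begin{equation}\label{slice}
E(A)\ge w|f(0)-\ell|+\int_U\tau(2,f')\,dx+\tau_0\sum|\text{jumps of }f| .
\end{equation}
Equality holds if the sections are intervals centred on the negative half of the
wall. Let $q(x)$ be Lipschitz with $|q|\le\tau_0$. By \eqref{tau} and integration
by parts, the last two terms of \eqref{slice}, restricted to $[x_1,x_2]$, are at
least
\begin{equation}\label{calib}
2\int_{U\cap[x_1,x_2]}g(q)\,dx+\int_{x_1}^{x_2}q'f\,dx-\big[qf\big]_{x_1}^{x_2}.
\end{equation}
Equality holds for continuous $f$ with $f'=2g'(q)$. We distinguish four cases,
counting one-sided limits among the values of $f$.

\emph{(i) $f$ takes neither of the values $0$ and $2\ell$.} Choose
$q(x)=\lambda(1-x)$ with $0\le\lambda\le w$, and use
$w|f(0)-\ell|\ge\lambda(\ell-f(0))$. The terms with $f(0)$ cancel, and
$E(A)\ge B(a)$.

\emph{(ii) $f$ takes both values.} The total variation of $f$ is at least
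$\ell-|f(0)-\ell|+2\ell$. Since $\tau(2,v)\ge\tau_0|v|$ and $w\le\tau_0$, we get
$E(A)\ge R$.

\emph{(iii) $f$ vanishes at some $x_0$ and never equals $2\ell$.} Let $a_1$ and
$a_2$ be the areas to the left and right of $x_0$. A jump at $x_0$ is assigned to
the side on which $f$ does not vanish. On the left take
\[
q(x)=q_0+\lambda\,|U\cap[0,x]|,\qquad |q_0|<w,
\]
with $\lambda$ chosen so that $q(x_0)=\tau_0$. Including the wall term, the left
part costs at least
\[
q_0\ell+C(q_0)/\lambda+\lambda a_1\ge q_0\ell+2\sqrt{a_1C(q_0)},
\]
and hence at least $D(a_1)$. This also holds, trivially, if $a_1=0$. The mirror
image of the argument, with $q_0=0$, applies on the right. Thus
\[
E(A)\ge D(a_1)+2\beta,\qquad\text{where }
\alpha=\sqrt{a_1C(0)},\quad\beta=\sqrt{a_2C(0)} .
\]
If $\beta\ge\tau_0\ell$, this is at least $R$. If $\beta<\tau_0\ell$, we claim
that for every $|q|\le w$
\begin{equation}\label{merge}
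D(a_1)+2\beta\ge q\ell+2\sqrt{aC(q)},
\end{equation}
so that $E(A)\ge D(a)$.

For $q\ge0$, \eqref{merge} follows from $\sqrt a\le\sqrt{a_1}+\sqrt{a_2}$ and
$C(q)\le C(0)$. For $q<0$ write $C(\pm q)=(1\pm d)C(0)$ with $0\le d\le1$, so that
$aC(q)=(1+d)(\alpha^2+\beta^2)$. If $\beta\le2\alpha$, use
$D(a_1)\ge q\ell+2\alpha\sqrt{1+d}$ and
\[
(\alpha\sqrt{1+d}+\beta)^2\ge(1+d)(\alpha^2+\beta^2).
\]
If $\beta>2\alpha$, use instead $D(a_1)\ge|q|\ell+2\alpha\sqrt{1-d}$. The power
series of $\cosh$ shows that the Wulff shape contains the disc of radius
$\tau_0$, so $C(0)\ge\pi\tau_0^2/2$. Together with $d\,C(0)\le2\tau_0|q|$ and
$\beta<\tau_0\ell$, this gives $|q|\ell\ge\frac34d\beta$. Therefore
\[
\big(|q|\ell+\beta+\alpha\sqrt{1-d}\big)^2\ge(1+\tfrac32d)\beta^2+(1-d)\alpha^2
\ge(1+d)(\alpha^2+\beta^2),
\]
which proves \eqref{merge}.

\emph{(iv) $f$ takes the value $2\ell$ but not $0$.} The argument in (iii) did not
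use $a\le\ell$. Applied to $2\ell-f$, it gives
$E(A)\ge\min\{D(2\ell-a),R\}\ge\cE(a)$.

It remains to construct the optimal shapes. The \emph{ring}
$\{x\ge1-a/2\ell\}$ costs $R$. For the other two, let $q$ and $\lambda$ be
maximizers in \eqref{D} and \eqref{B}. Since $a>0$ and $C(q)$ vanishes like
$(\tau_0-q)^{3/2}$, we have $q<\tau_0$. With $\rho=\sqrt{a/C(q)}$ define the
\emph{droplet} and the \emph{bridge} by
\begin{align}
f_D(x)&=2\rho\,g(q+x/\rho),&&0\le x\le X=\rho(\tau_0-q),\label{fD}\\
f_B(x)&=\text{const}-\frac2\lambda\,g\big(\lambda(1-x)\big),&&0\le x\le1.\label{fB}
\end{align}
The droplet has area $a$, and the constant is fixed by $\int f_B=a$. For
$\lambda=0$ we take $f_B\equiv a$.

The derivatives of the brackets in \eqref{D} and \eqref{B} with respect to $q$
and $\lambda$ are $\ell-f_D(0)$ and $\ell-f_B(0)$. Maximality therefore implies
\[
w|f_D(0)-\ell|=q(\ell-f_D(0)),\qquad w|f_B(0)-\ell|=\lambda(\ell-f_B(0)).
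\]
Both profiles also give equality in \eqref{calib}. Hence
$w|f(0)-\ell|+\int\tau(2,f')\,dx$ equals $D(a)$ for $f_D$ and $B(a)$ for $f_B$.

These profiles need not fit into the cylinder, but they do whenever they are
needed:
\begin{itemize}
\item The bridge is nonincreasing and $f_B(0)\le\ell$. If $f_B(1)<0$, its
positive part has area $a'>a$, and the first estimate in (iii) gives
$B(a)>D(a')\ge D(a)$. So the bridge fits if $B(a)\le D(a)$.
\item If $X\ge1$, the restriction of $f_D$ to $[0,1]$ has area $a'\le a$, and the
estimate in (i) gives $D(a)\ge B(a')\ge B(a)$. If $\max f_D\ge2\ell$, the total
variation gives $D(a)\ge w(\max f_D-\ell)+\tau_0\max f_D\ge R$. So the droplet
fits if $D(a)<\min\{B(a),R\}$.
\end{itemize}
In every case an admissible shape has cost $\cE(a)$.
\end{proof}

For $q=w$ the droplet is Winterbottom's. For $|q|<w$ its contact points are
pinned where the field changes sign, and the same holds for the bridge when
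$\lambda<w$.

\subsection{From spins to interfaces}

We now prove Theorem~\ref{th1}. The contour weights and skeletons follow
Refs.~\cite{dks,pv97}. We give the argument because the geometry and the field
are different, and because \eqref{Fdef} requires single values of $m$. Passing
from $(T_L,H_L)$ to $(T,H)$ changes $\tau$, $w$ and $m_0$ by factors $1+o(1)$,
which are absorbed in the errors below.

\paragraph{Contours.}
Place $\sigma_{xy}$ in the cell $[x-1,x]\times[y-1,y]$. Let $G$ be the graph
formed by the sides of the cells, omitting those on $x=L$. Give an edge the
weight $z_e=e^{-2h}$ on the wall and $z_e=e^{-2K}$ elsewhere. For an edge set
$\xi$ let $z(\xi)=\prod_{e\in\xi}z_e$, and let $\partial\xi$ be its set of
vertices of odd degree with $x<L$. For $G'\subset G$ let $Z_V(G')$ be the total
weight of the sets $\xi\subset G'$ with $\partial\xi=V$. The high-temperature
expansion gives
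\[
Z_V(G')/Z_\emptyset(G')=\Big\langle\prod_{i\in V}\mu_i\Big\rangle_{G'}\le1,
\]
where the couplings are $\operatorname{artanh}z_e$ and $\mu=+1$ on $x=L$.

Mark the broken bonds and the wall sites where the spin opposes the field. This
maps spin configurations bijectively onto the sets with
$\partial\xi=S=\{(0,0),(0,\ell L)\}$, with Boltzmann weight proportional to
$z(\xi)$. The ratio of partition functions in Theorem~\ref{th1} is thus
$Z_S(G)/Z_\emptyset(G)$. To recover a spin, start with the sign of $h_y$ and
reverse it at each edge of $\xi$ to the left of the spin. The same rule assigns a
sign function $u_\Gamma$ to any family $\Gamma$ of segments with
$\partial\Gamma=S$. This function jumps only across $\Gamma$.

At each vertex, pair the north edge with the east edge and the south edge with
the west edge. Two edges of $\xi$ at a vertex are \emph{linked} if they are
paired, or if they are the only edges of $\xi$ there. A \emph{chain} is a
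sequence of distinct, successively linked edges, and a \emph{contour} is a
maximal chain. Contours can end only in $\partial\xi$ or on $x=L$.

For a chain $\gamma$, let $\Delta(\gamma)$ consist of $\gamma$ and all edges at
the vertices where $\gamma$ passes between unpaired edges. Then $\gamma$ is a
chain of $\xi$ exactly when $\xi\cap\Delta(\gamma)=\gamma$. The sets
$\xi\subset G'$ with $\partial\xi=\partial\gamma$ that have $\gamma$ as a chain
have total weight $Z_\emptyset(G')W_{G'}(\gamma)$, where
\begin{equation}\label{W}
W_{G'}(\gamma)=z(\gamma)\frac{Z_\emptyset(G'\setminus\Delta(\gamma))}{Z_\emptyset(G')}
=z(\gamma)\Big\langle\prod_{ij\in\Delta(\gamma)\cap G'}(1+z_{ij}\mu_i\mu_j)
\Big\rangle^{-1}_{G'\setminus\Delta(\gamma)} .
\end{equation}
By Griffiths' inequalities, $W_{G'}(\gamma)$ can only increase when edges outside
$\gamma$ are deleted or the spins on $x=L$ are freed. A given $\xi$ has at most
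$16$ chains from $i$ to $j$, since the first and last edges determine the chain.
Hence $\sum_{\gamma:i\to j}W_{G'}(\gamma)\le16\langle\mu_i\mu_j\rangle_{G'}$.

Define the cost of a segment $[i,j]$ by $c(i,j)=w|i-j|$ if both ends are on the
wall, and by $c(i,j)=\tau(j-i)$ otherwise. Consider chains that stay in a given
box of side $o(L)$, and that use no wall edge unless both ends are on the wall.
Delete the edges that they may not use, free the spins on $x=L$, and compare with
the plane or half-plane in \eqref{decay}. For the sum over these chains we obtain
\begin{equation}\label{piece}
\sum_{\gamma:i\to j}W_{G'}(\gamma)\le16\,e^{-c(i,j)} .
\end{equation}

\paragraph{Skeletons.}
We measure distances in the maximum norm and put $r=\lfloor L^{1/4}\rfloor$. A
contour is \emph{large} if its diameter is at least $2r$. Follow each large
contour, and cut it whenever it reaches distance $r$ from the previous cut. Cut
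each resulting piece again at its first and last visits to the wall. Replacing
the pieces $\gamma_1,\dots,\gamma_n$ by straight segments gives the
\emph{skeleton}. Each completed step of length $r$ costs at least $wr$, and there
are at most six segments per completed step. So the total cost of the skeleton is
at least $nwr/6$.

Let $V$ be empty, or a pair of points at distance of order $L$ from each other
and from $x=L$. Contours ending in $V$ are then large. The sets $\xi\subset G'$
with $\partial\xi=V$ and given pieces have weight at most
\begin{equation}\label{tele}
Z_\emptyset\Big(G'\setminus\bigcup_k\Delta(\gamma_k)\Big)\prod_kz(\gamma_k)
=Z_\emptyset(G')\prod_kW_{G_k}(\gamma_k),
\end{equation}
where $G_k=G'\setminus\bigcup_{j<k}\Delta(\gamma_j)$. At fixed skeleton we sum
over $\gamma_n,\dots,\gamma_1$, in this order, using \eqref{piece}. There are
$O(L^4)$ choices for each segment, and
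$\sum_{n\ge1}(O(L^4)e^{-\epsilon wr/6})^n\to0$ for every $\epsilon\in(0,1)$.
Hence, uniformly in $G'$ and $\kappa\ge0$,
\begin{equation}\label{skel}
\text{weight of }\{\xi:\text{nonempty skeleton of cost}\ge\kappa\}
\le o(1)\,e^{-(1-\epsilon)\kappa}Z_\emptyset(G').
\end{equation}

\paragraph{Local magnetization.}
Tile the cylinder, up to $o(N)$ sites, by square blocks of side
$\lfloor L^{1/3}\rfloor$. Divide each block into a margin of width $3r$ and a
core. Call a block \emph{bad} if, for one of the two signs, its margin contains a
circuit of $\pm$ spins around the core while its mean spin differs from
$\pm m_0$ by more than $\epsilon$. Diagonal steps are allowed in the circuit.

Condition on the spins outside the block and on the outermost plus circuit.
Inside it we have a state with plus boundary conditions. By Griffiths'
inequalities, the mean spin of the core has expectation at least $m_0-o(1)$. Its
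second moment is at most $m_0^2+o(1)$. Indeed, fixing plus spins around large
disjoint boxes centred at two sites increases their correlation and makes it
factorize. The same holds for minus circuits. So a block is bad with conditional
probability $o(1)$, whatever the spins outside it. The number of blocks is of
order $L^{4/3}$, and comparison with a binomial variable gives
\begin{equation}\label{bad}
\text{Prob}(\text{more than a fraction $\epsilon$ of the blocks are bad})
\le e^{-L^{4/3}}
\end{equation}
for large $L$.

Suppose that on some block the spins arise from a constant sign $u$ by reversals
inside small contours. Then no nearest-neighbour path of spins $-u$ crosses the
margin. By planar duality the margin contains a circuit of spins $u$. Unless the
block is bad, its mean spin is within $\epsilon$ of $um_0$.

\paragraph{Upper bound.}
Let $Z(m)$ be the part of $Z_S(G)$ with magnetization $m$. By \eqref{skel} and
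\eqref{bad} we may discard configurations with many bad blocks, and those whose
skeleton $\Gamma$ costs more than an arbitrarily large multiple of $L$.

In the remaining configurations $\Gamma$ has $O(L/r)$ segments. Each segment and
its piece of contour form a closed curve in a box of side $2r$. These boxes meet
a vanishing fraction of the blocks. Outside them the spins arise from $u_\Gamma$
by reversals inside small contours. The rescaled set $A=\{u_\Gamma=-1\}$
therefore satisfies
\[
m=m_0(1-|A|/\ell)+O(\epsilon),\qquad L\,E(A)\le\text{cost of }\Gamma .
\]
We apply Lemma~\ref{var} and \eqref{skel}, and let $\epsilon\to0$. For
$m_L\to m$ this gives
\begin{equation}\label{upper}
\limsup_{L\to\infty}\frac1L\ln\frac{Z(m_L)}{Z_\emptyset(G)}\le-\cE(a),
\qquad a=\ell(1-|m|/m_0).
\end{equation}
For $|m|>m_0$ no configuration remains, and the limit is $-\infty$.

\paragraph{Lower bound.}
By symmetry we may take $0\le m<m_0$. Fix $\delta>0$ so small that the optimal
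shape of Lemma~\ref{var} and its complement each contain a square of side
$\delta$ in their interior. Choose $\epsilon\ll\delta^2$. Let $A$ be a polygon
with the same property, whose area and cost are within $\epsilon$ of $a$ and
$\cE(a)$. Its interface and the opposed parts of the wall form a family
$\Gamma_A$ of segments of total cost $E(A)$.

Remove from $\Gamma_A$ gaps of total length at most $\epsilon$, leaving finitely
many disjoint closed segments. Each lies on the wall or at positive distance from
both boundaries. A polygonal path costs at least $w$ times its length. We can
therefore make the segments so short that a path starting on one of them, with at
most twice its cost, cannot wind around the cylinder or reach $x=1$. If the
segment is off the wall, we arrange that such a path cannot reach the wall
either. Surround the segments by disjoint open tubes of total area at most
$\epsilon$. Since $\tau$ is strictly convex and $w\le\tau_0$, a path that joins
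the ends of a segment and leaves its tube costs more than the segment by a fixed
positive amount.

Let $i,j$ be lattice points nearest to the ends of one segment, after
magnification by $L$. Then
\[
\langle\mu_i\mu_j\rangle_G\ge e^{-c(i,j)-o(L)} .
\]
To see this, divide the segment into steps of large fixed length, bound the
correlation below by the product of the correlations of the steps in large fixed
boxes, and use \eqref{decay}. By \eqref{skel} with $V=\{i,j\}$, the sets in which
the contour from $i$ leaves the tube contribute negligibly to this correlation.
Hence
\begin{equation}\label{tube}
\sum_{\gamma:\,i\to j\text{ in the tube}}W_G(\gamma)\ge e^{-c(i,j)-o(L)} .
\end{equation}

Choose one such chain $\gamma_k$ in each tube, and add a set
$\xi_0\subset G\setminus\bigcup_k\Delta(\gamma_k)$ with
$\partial\xi_0=\emptyset$ and no large contour. By \eqref{skel}, the last
restriction costs only a factor $1-o(1)$. Use the identity \eqref{tele}, the
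inequality $W_{G_k}\ge W_G$ and \eqref{tube}. Each resulting edge set is counted
a bounded number of times, so their total weight is at least
$e^{-LE(A)-o(L)}Z_\emptyset(G)$.

Next take the symmetric difference with fixed lattice paths along the gaps. This
map is injective, changes weights by a factor $e^{O(\epsilon L)}$, and produces
sets with $\partial\xi=S$, that is, spin configurations. Away from the tubes and
gaps, their spins arise from $u_{\Gamma_A}$ by reversals inside small contours.
By \eqref{bad} we may discard those with many bad blocks. The others have
magnetization $m+O(\epsilon)$, and mean spins close to $+m_0$ and $-m_0$ in the
two squares.

\paragraph{Reaching a prescribed magnetization.}
Suppose that each configuration in a set $\mathcal A$ contains a rectangle, with
sides at most $\delta L$, whose reversal moves the magnetization to or past
$m_L$. Reverse its spins one at a time, row by row. Each step changes the total
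magnetization by $\pm2$, so we can stop exactly at $m_L$. The reversed region has
perimeter $O(\delta L)$, and there are only polynomially many such regions. Thus
\begin{equation}\label{flip}
P_L(m_L)\ge e^{-O(\delta L)-O(\ln L)}\,\text{Prob}(\mathcal A).
\end{equation}
Since $\epsilon\ll\delta^2$, this applies to the configurations just constructed,
using one of the two squares. Letting $\epsilon\to0$ and then $\delta\to0$ gives
the lower bound matching \eqref{upper} for $|m|<m_0$.

Finally, \eqref{upper} holds along every convergent sequence, there are only
$N+1$ values of $m$, and $\cE$ is continuous. Hence
$Z_S(G)/Z_\emptyset(G)=e^{-L\cE_0+o(L)}$, and Theorem~\ref{th1} follows.\qed

\subsection{Interface tension and phase diagram}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here $w\ell=2\tau_0$, so $\ell\ge2$ and $B(a)\le w\ell+2\tau_0<R$. The ring plays
no role. For $0<a<\ell$ the maximizers satisfy $C(q)>0$ and $\lambda>0$. Thus $D$
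increases strictly from $D(0)=2\tau_0$, while $B$ decreases strictly to
$B(\ell)=2\tau_0$, and they cross exactly once. On $[0,m_0]$ the continuous
function $I$ vanishes only at the ends, and has its unique maximum
$D(a_*)-2\tau_0$ at $m_*$.

By Theorem~\ref{th1} the peaks have height $e^{o(L)}$, and their positions tend
to $0$ and $m_0$. Equation~\eqref{rate} covers every convergent sequence $m_L$
between the peaks, except those tending to $m_0$. For these, tile the cylinder by
a fixed number of rectangles with sides at most $\delta L$. In a configuration at
the outer peak, one of them has positive total magnetization of order $N$. So
\eqref{flip} applies for every $\delta$ and gives $P_L(m_L)=e^{o(L)}$. The minimum
is therefore located at $m_*+o(1)$ and equals $e^{-LI(m_*)+o(L)}$.
\end{proof}

We begin the discussion with $\zeta<\zeta_s$. The excess free energy \eqref{E0}
has a kink at $w=4\zeta\tau_0$, which is the line of Ref.~\cite{clufor}. Off this
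line one peak is exponentially higher than the other. Points of equal peak height
can therefore accumulate only on the line, and Theorem~\ref{th2} gives the
quantity extrapolated in Ref.~\cite{bija}.

The brackets in \eqref{D} and \eqref{B} are concave in $q$ and $\lambda$, the
first by the Brunn--Minkowski inequality for the caps. The maximizers can thus be
read off from the sign of $\ell-f(0)$. Setting $q=\lambda=w$ turns $D=B$ into a
quadratic equation for $\sqrt a$, and yields
\begin{equation}\label{closed}
F^s=\frac{\sqrt{C(0)C(w)}-C(w)}{w},\qquad a_*=\frac{(F^s)^2}{C(w)} .
\end{equation}
This is valid whenever the corresponding profiles \eqref{fD} and \eqref{fB} have
$f(0)\le\ell$. In particular it holds for small $\zeta$, and $F^s\to\tau_0$ as
$\zeta\to0$.

At the four points with $\zeta=0.2$ studied in Ref.~\cite{bija}, the bridge has
$\lambda=w$ but the droplet is pinned, so that $a_*=\ell^2C(q)/(4g(q)^2)$. For
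example, $T=1$ gives $q\approx1.041$, $a_*\approx1.069$ and $D=B\approx5.133$. At
all four points $m_*\approx0.57\,m_0$. Table~\ref{tab} compares \eqref{Fs} with
the published data. Four estimates agree within one quoted error and the other
two within two.

\begin{table}[ht]
\caption{Interface tension at the six transition points of Ref.~\cite{bija}. The
Monte Carlo (MC) estimates are quoted from that work. The last column is
Eq.~\eqref{Fs}, rounded to three decimals.}\label{tab}
\begin{center}
\begin{tabular}{llllll}\hline\hline
$\zeta$ & $T$ & $H$ & $\tau_0$ & $F^s$ (MC) & $F^s$ (exact)\\\hline
0.2  & 1.0     & 0.702352 & 1.7277 & 0.82(2) & 0.839\\
0.2  & 1.59497 & 0.5      & 0.6669 & 0.32(2) & 0.302\\
0.2  & 1.82252 & 0.4      & 0.4033 & 0.18(1) & 0.181\\
0.2  & 2.0     & 0.305928 & 0.2281 & 0.12(1) & 0.102\\
0.25 & 1.5     & 0.762807 & 0.7934 & 0.24(1) & 0.239\\
0.25 & 1.95845 & 0.5      & 0.2671 & 0.09(1) & 0.078\\\hline\hline
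\end{tabular}
\end{center}
\end{table}

For $\zeta>\zeta_s$ we have $w\ell<2\tau_0$ at every field. Hence $I$ vanishes
only at $\pm m_0$, and $\cE_0=w\ell$. The right-hand side of \eqref{cf} is now
less than one. Its real roots, noticed in Ref.~\cite{bija}, thus have $\omega<0$,
where $\cE_0$ is analytic. This confirms that they are not transitions.
Ref.~\cite{bija} went on to conclude that the field causes only finite-size
effects in this range. By \eqref{w}, however,
\[
\cE_0\simeq\ell\tau_0-\frac{\ell\,(\ln\omega)^2}{2\sinh\tau_0}
\quad(H\uparrow H_w),\qquad \cE_0=\ell\tau_0\quad(H\ge H_w).
\]
The same free energy that has a kink for $\zeta<\zeta_s$ therefore has a jump in
its second derivative at $H_w(T)$. This is Abraham's wetting
transition~\cite{abra}, and it persists in the infinite-volume limit.

The remaining case is $\zeta=\zeta_s$, where $\ell=2$ and \eqref{cf} is exactly
the wetting line. Choose $q\in(0,\tau_0)$ with $C(q)=g(q)^2$. This is possible
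because $C/g^2$ exceeds one at $q=0$ and tends to zero at $\tau_0$. Put
$\lambda=g(q)$. The symmetry of the Wulff shape gives $g(\lambda)=q$ and
$2\int_0^\lambda g=C(q)+2q\lambda$. At $a=1$ both profiles then have $f(0)=2$, so
$q$ and $\lambda$ are maximizers, and $D(1)=B(1)=2q+2\lambda$. At every
temperature below $T_c$ we thus obtain
\begin{equation}\label{quarter}
m_*=\frac{m_0}2,\qquad F^s=q+g(q)-\tau_0,\qquad\text{where }C(q)=g(q)^2 .
\end{equation}
As $T\to T_c$ the Wulff shape becomes a disc, and $F^s/\tau_0$ tends to
approximately $0.291$. Equation~\eqref{quarter} holds for all $H\ge H_w$, since
$w=\tau_0$ there. At the critical aspect ratio the barrier is therefore positive
although $\cE_0$ has no kink, and the two peaks have the same exponential order
in the whole region $H\ge H_w$.

\section{Summary}\label{summary}

We have determined the magnetization distribution of the model of Clusel and
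Fortin to leading exponential order, for all $0<T<T_c$, $H>0$ and aspect ratios.
The minimum between its peaks lies where a droplet on the wall and a bridge
across the system have equal cost. This gives the exact interface tension
\eqref{Fs}, with the explicit special cases \eqref{closed} and \eqref{quarter},
in agreement with the estimates of Bittner and Janke. At $\zeta=1/4$ the
first-order line merges with the wetting line, which remains as a continuous
transition at all larger aspect ratios. We have not computed the subexponential
factors, which control the finite-size corrections to $F^s$ and the relative peak
heights at $\zeta=1/4$, nor the spin-spin correlation function measured in
Ref.~\cite{bija}.

\end{document}
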